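\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{prp}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{theorem}[definition]{Theorem}

\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathcal A}
\newcommand{\V}{\mathcal V}
\newcommand{\W}{\mathcal W}
\newcommand{\m}{\mathfrak m}
\newcommand{\h}{\mathfrak h}
\newcommand{\q}{\mathfrak q}
\newcommand{\p}{\mathfrak p}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\chr}{char}
\DeclareMathOperator{\GL}{GL}

\begin{document}

\title[Identities of Burde's simple right-symmetric algebras]{Polynomial identities and subvarieties of Burde's simple right-symmetric algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
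\subjclass[2020]{Primary 17D25, 17A30. Secondary 17A50, 13A50}
\keywords{right-symmetric algebras, polynomial identities, Specht property, nilpotency, codimensions}

\begin{abstract}
Let $B_d$, $2\le d\le\infty$, be the simple right-symmetric algebra of dimension $d$ in Burde's series. We find an explicit finite basis of its identities over every infinite field. In characteristic zero we compute its cocharacters and prove that $\var(B_d)$ has the Specht property. For $d=2$ and characteristic zero, Ismailov and Umirbaev showed that an additional identity of degree $n$ makes the commutator subspace right nilpotent of index at most $2n$. We prove that the whole commutator ideal is nilpotent of index at most $n$, and at most $\lambda_1$ if the identity has shape $\lambda$. These bounds are optimal for every $n\ge2$ and every shape. Over an infinite field, $\var(B_2)$ has the Specht property if and only if the characteristic is not two.
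\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\F$ is an infinite field and $X=\{x_1,x_2,\ldots\}$. The nonassociative polynomials in $X$ that vanish on an $\F$-algebra $A$ make up a $T$-ideal $\Id(A)$, and a \emph{basis of identities} of $A$ is a generating set of this $T$-ideal. A variety has the \emph{Specht property} if it and all its subvarieties have finite bases of identities. For a variety $\W$ we write $P_n(\W)$ for the multilinear component of degree $n$ of its free algebra and $c_n(\W)=\dim P_n(\W)$. The limit of $c_n(\W)^{1/n}$, when it exists, is the \emph{PI-exponent} of $\W$.

There are few infinite series of simple algebras whose identities are known in every dimension. The standard example is the series of Jordan algebras of symmetric bilinear forms. Il'tyakov \cite{Iltyakov} studied their Specht property, Drensky \cite{Drensky1987} described their relatively free algebras by means of orthogonal invariants, and Vasilovsky \cite{Vasilovsky} found bases of their identities. Here we treat a series of \emph{right-symmetric} algebras, that is, algebras with the identity
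\begin{equation}\label{rsym}
(xy)z-(xz)y=x[y,z],
\end{equation}
where $[y,z]=yz-zy$. The commutator of such an algebra satisfies the Jacobi identity.

A finite-dimensional right-symmetric algebra need not have a finite basis of identities \cite{IU2024}. On the other hand, the right-symmetric algebras with $x(yz)=y(xz)$, called Novikov algebras, form a variety with the Specht property in characteristic zero \cite{DIU}.

For $1\le d\le\infty$, let $B_d$ be the space of dimension $d$ with a symmetric bilinear form $\langle\,,\rangle$, an orthonormal basis $e=e_1,e_2,\ldots$, and the product
\begin{equation}\label{product}
uv=\langle u,v\rangle e+\langle v,e\rangle u.
\end{equation}
Up to passing to the opposite product, the algebras with $2\le d<\infty$ are the simple algebras $I_d$ of Burde \cite{Burde}; see also \cite{Gubarev}. The same product occurs in the theory of the vector Burgers equation \cite{SS}. Over $\mathbb C$, the algebra $B=B_2$ is the only simple right-symmetric algebra of dimension two \cite{Burde}. Put $\V_d=\var(B_d)$ and $\V=\V_2$.

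The closest earlier work is that of Ismailov and Umirbaev \cite{IU}, on the case $d=2$, $\chr\F=0$. They found a basis of identities of $B$ in degree three, decomposed $P_n(\V)$ into Specht modules, and obtained $c_n(\V)=2^n-2$ for $n\ge2$. They also proved that a subvariety of $\V$ with an additional identity of degree $n$ satisfies the right-normed identity
$$[x_1,y_1]\cdots[x_s,y_s]=0$$
for some $s\le2n$. For an irreducible identity of shape $(\lambda_1,\lambda_2)$ with $\lambda_2>0$, their bound is $s\le2\lambda_1+\lambda_2$.

We find a basis of identities for every $d\ge2$ and every characteristic. Put
$$H(x;y,z)=[x,yz]-[[x,y],z].$$
If $\chr\F\ne2$, then a basis for $B_\infty$ consists of \eqref{rsym} and
\begin{gather}
x[y,z]+y[z,x]+z[x,y]=0,\label{A1}\\
(xy)[z,w]=x[[z,w],y],\label{A2}\\
H(xy;z,w)=[H(x;z,w),y],\label{A3}\\
H(x;yz,w)=[H(x;y,z),w]+[H(x;y,w),z].\label{A4}
\end{gather}
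In characteristic two we add two identities of degree four. For finite $d$, one further identity of degree $2d-1$ completes the basis (Theorem~\ref{basis}). In characteristic zero we also decompose all the modules $P_n(\V_d)$ (Theorem~\ref{cocharacter}).

Next, in characteristic zero, we replace the two bounds of \cite{IU} by
$$s\le n\qquad\text{and}\qquad s\le\lambda_1,$$
and show that neither can be lowered, for any $n\ge2$ or any shape (Theorem~\ref{sharp}). The conclusion is also stronger: every product with $s$ factors from the commutator ideal vanishes, whatever the parentheses and the other factors. It follows that all proper subvarieties of $\V$ have polynomially bounded codimensions, as Drensky \cite{Drensky2019} proved for bicommutative algebras. We extend the nilpotency statement to all finite $d$, without an explicit bound, and deduce that every subvariety of $\V_d$ has either polynomial growth or an integer PI-exponent (Theorem~\ref{general} and Corollary~\ref{exponent}).

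Finally, we prove that $\V_\infty$, and hence every $\V_d$, has the Specht property in characteristic zero, and that $\V$ has it exactly when $\chr\F\ne2$ (Theorems~\ref{specht0} and~\ref{spechtp}). For $d\ge3$ we determine neither the optimal nilpotency index nor whether the Specht property holds in odd characteristic.

Our method is to realize the free algebra by generic vectors and to work with their scalar products, as in the Jordan case. Drensky and Zhakhayev \cite{DZ} used a polynomial model in a similar way for the Specht problem for bicommutative algebras. Identities \eqref{A1} and \eqref{A2} were found for $B$ in \cite{IU}, and we follow that paper in passing from an identity to a power of a commutator and then to products of commutators. For $d=2$ and $\chr\F=0$, the basis of \cite{IU} is shorter than ours.

Section 2 collects the identities and their first consequences. Section 3 contains the basis theorem, and Section 4 the module decompositions. Products of commutators in subvarieties are treated in Section 5, and the Specht property in Section 6.

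\section{Polynomial identities of $B_d$}

Formula \eqref{product} makes sense on any module over a commutative $\F$-algebra that has a symmetric bilinear form and a vector $e$ with $\langle e,e\rangle=1$. The formulas up to \eqref{det} hold in this generality. Put
$$t(u)=\langle u,e\rangle,\qquad \bar u=u-t(u)e,\qquad g(u,v)=\langle\bar u,\bar v\rangle=\langle u,v\rangle-t(u)t(v).$$
Directly from \eqref{product},
\begin{gather}
t(uv)=\langle u,v\rangle+t(u)t(v),\qquad
\langle uv,w\rangle=\langle u,v\rangle t(w)+\langle u,w\rangle t(v),\label{f1}\\
\overline{uv}=t(v)\bar u,\qquad [u,v]=t(v)\bar u-t(u)\bar v,\qquad H(u;v,w)=\langle v,w\rangle\bar u.\label{f2}
\end{gather}
If $t(c)=0$, for instance if $c$ is a commutator, then
\begin{equation}\label{f3}
[c,v]=t(v)c,\qquad vc=g(v,c)e.
\end{equation}
We also have
\begin{equation}\label{f4}
ev=2t(v)e,\qquad [v,e]=\bar v.
\end{equation}

Define multilinear polynomials $\Gamma_m(x_1,\ldots,x_m;y_1,\ldots,y_{m-1})$ by
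\begin{align*}
\Gamma_2&=[x_1,x_2y_1]-[x_2,x_1y_1]-3[[x_1,x_2],y_1],\\
\Gamma_m&=\sum_{i=1}^m(-1)^{m-i}\bigl([z_i,x_iy_{m-1}]-2[[z_i,x_i],y_{m-1}]\bigr)\qquad(m\ge3),
\end{align*}
where $z_i=\Gamma_{m-1}(x_1,\ldots,\widehat{x_i},\ldots,x_m;y_1,\ldots,y_{m-2})$.

\begin{prp}\label{identities}
The product \eqref{product} satisfies \eqref{rsym}, \eqref{A1}--\eqref{A4}, and
\begin{gather}
xH(y;z,w)=yH(x;z,w),\label{A5}\\
xH(y;z,w)-zH(w;x,y)=x[[y,z],w]+z[[x,w],y].\label{A6}
\end{gather}
Moreover,
\begin{equation}\label{det}
\Gamma_m=\det\begin{pmatrix}
\bar x_1&g(x_1,y_1)&\cdots&g(x_1,y_{m-1})\\
\vdots&\vdots&&\vdots\\
\bar x_m&g(x_m,y_1)&\cdots&g(x_m,y_{m-1})
\end{pmatrix}.
\end{equation}
In particular, $B_d$ satisfies $\Gamma_d=0$ for $2\le d<\infty$.
\end{prp}

\begin{proof}
The associator
$$(xy)z-x(yz)=\bigl(\langle x,y\rangle t(z)+\langle x,z\rangle t(y)-\langle y,z\rangle t(x)\bigr)e-\langle y,z\rangle x$$
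is symmetric in $y,z$, which is \eqref{rsym}. The cyclic sum of
$$x[y,z]=\bigl(t(z)g(x,y)-t(y)g(x,z)\bigr)e$$
is zero, which is \eqref{A1}. Identities \eqref{A2}, \eqref{A3} and \eqref{A5} follow from \eqref{f2} and \eqref{f3}, and \eqref{A4} follows from these and \eqref{f1}. Both sides of \eqref{A6} equal
$$\bigl(g(x,y)t(z)t(w)-g(z,w)t(x)t(y)\bigr)e.$$
Next,
\begin{align*}
\Gamma_2&=H(x_1;x_2,y_1)-H(x_2;x_1,y_1)-[[x_1,x_2],y_1]\\
&=g(x_2,y_1)\bar x_1-g(x_1,y_1)\bar x_2.
\end{align*}
If $t(c)=0$, then $[c,xy]-2[[c,x],y]=g(x,y)c$. Thus the recursion for $\Gamma_m$ is the expansion of \eqref{det} along its last column. Finally, \eqref{det} is alternating in $\bar x_1,\ldots,\bar x_m$, and $\dim e^\perp=d-1$ in $B_d$.
\end{proof}

Let $G$ be the free algebra on $X$ of the variety defined by \eqref{rsym} and \eqref{A1}--\eqref{A4}, together with \eqref{A5} and \eqref{A6} if $\chr\F=2$. Put
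$$C=[G,G],\qquad D=\sum_i x_iC,$$
where $[G,G]$ is the linear span of the commutators. For $v\in G$, let $T_v$ be the operator $c\mapsto[c,v]$ on $C$. For the algebra $B$, the identities in the next lemma appear in \cite[Section 2]{IU}.

\begin{lemma}\label{ideal}
We have $[C,C]=0$, and the operators $T_v$ commute. For $u,v\in G$ and $c\in C$,
\begin{equation}\label{tail}
(uv)c=u(T_vc),\qquad (uc)v=2u(T_vc).
\end{equation}
The space $C+D$ is an ideal, and $G/(C+D)$ is commutative and associative.
\end{lemma}

\begin{proof}
The first formula in \eqref{tail} is \eqref{A2}, and the second follows from it and \eqref{rsym}. By \eqref{A2} and \eqref{A1},
$$[u,v]c=u[c,v]-v[c,u]=c[u,v].$$
So $[C,C]=0$, and the $T_v$ commute by the Jacobi identity. By \eqref{tail}, $GC=D$ and $DG\subseteq D$. Since $uv\equiv vu\pmod C$, the space $C+D$ is an ideal. The quotient is commutative and satisfies $(xy)z=(xz)y$, so it is associative.
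\end{proof}

Let $K=\F[a_i,h_{ij}:i,j\ge1]$ be the polynomial ring in variables $a_i$ and $h_{ij}=h_{ji}$. Let $K_0=\F[a_i:i\ge1]$, and let $\h$ be the ideal of $K$ generated by the $h_{ij}$. The operator $Q_{u,v}=T_{uv}-T_uT_v$ is symmetric in $u,v$, and $Q_{u,v}c=H(c;u,v)$. We make $C$ a $K$-module by letting $a_i$ act as $T_{x_i}$ and $h_{ij}$ as $Q_{x_i,x_j}$. The Jacobi identity gives $H(u;v,w)=H(u;w,v)$. Put
$$c_{ij}=[x_i,x_j],\quad c_{i,jk}=H(x_i;x_j,x_k),\quad L=\sum K_0c_{ij},\quad N=\sum Kc_{i,jk}.$$

\begin{lemma}\label{module}
The image of $K$ in $\operatorname{End}C$ is the unital algebra generated by all the $T_v$. We have $C=L+N$ and
\begin{equation}\label{relations}
h_{pq}c_{ij}=a_jc_{i,pq}-a_ic_{j,pq},\qquad h_{pq}c_{i,jk}=h_{jk}c_{i,pq}.
\end{equation}
\end{lemma}

\begin{proof}
We have $T_{uv}=Q_{u,v}+T_uT_v$, and \eqref{A4} gives $Q_{uv,w}=T_wQ_{u,v}+T_vQ_{u,w}$. The first assertion follows by induction on the degree.

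Put $\Phi(u)=H(u;x_p,x_q)$, so that $\Phi$ acts on $C$ as $h_{pq}$. By \eqref{A3}, $\Phi(uv)=T_v\Phi(u)$. Hence
\begin{align*}
\Phi([u,v])&=T_v\Phi(u)-T_u\Phi(v),\\
\Phi(H(u;v,w))&=T_{vw}\Phi(u)-T_uT_w\Phi(v)-T_w\Phi([u,v])=Q_{v,w}\Phi(u).
\end{align*}
These give \eqref{relations}.

By \eqref{A3}, \eqref{A4} and induction, every $H(u;v,w)$ lies in $N$. Since $[u,vw]=H(u;v,w)+T_w[u,v]$, another induction gives $C=N+\sum Kc_{ij}$. By \eqref{relations} this is $N+L$.
\end{proof}

For $\kappa\in K$, regarded as an operator on $C$, and $x,y,z,w\in G$, put
\begin{align*}
E_1^\kappa(x,y,z)={}&x(\kappa[y,z])+y(\kappa[z,x])+z(\kappa[x,y]),\\
E_2^\kappa(x,y,z,w)={}&x(\kappa H(y;z,w))-y(\kappa H(x;z,w)),\\
E_3^\kappa(x,y,z,w)={}&x(\kappa H(y;z,w))-z(\kappa H(w;x,y))\\
&-x(\kappa T_w[y,z])-z(\kappa T_y[x,w]).
\end{align*}

\begin{lemma}\label{multiples}
We have $E_1^\kappa=E_2^\kappa=0$ for all $\kappa$. If \eqref{A6} holds in $G$, then also $E_3^\kappa=0$ for all $\kappa$.
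\end{lemma}

\begin{proof}
From \eqref{tail}, \eqref{A3}, \eqref{A4} and the definition of $H$ we obtain
\begin{align}
E_1^\kappa(x,y,zw)&=E_1^{\kappa T_w}(x,y,z)+E_2^\kappa(x,y,z,w),\label{rec1}\\
E_i^\kappa(xv,y,z,w)&=E_i^{\kappa T_v}(x,y,z,w)\qquad(i=2,3).\label{rec2}
\end{align}
For $i=3$ we use
$$H(w;xv,y)+T_y[xv,w]=T_v\bigl(H(w;x,y)+T_y[x,w]\bigr),$$
which holds because the two terms $\pm T_yH(w;x,v)$ arising on the left cancel.

If $\chr\F\ne2$, then $E_1^{T_w}=\frac12E_1^1\,w=0$ by \eqref{tail}, so \eqref{rec1} gives $E_2^1=0$. In characteristic two, $E_2^1=0$ is the defining identity \eqref{A5}. We may assume that $\kappa$ is a product of operators $T_v$. Induction on the number of factors, first with \eqref{rec2} and then with \eqref{rec1}, proves the lemma.
\end{proof}

\section{The free algebra and a basis of identities}

Put $g_{ij}=h_{ij}-a_ia_j$. Then $K$ is also the polynomial ring in the $a_i$ and $g_{ij}$. Let $M$ be the free $K$-module with basis $b_1,b_2,\ldots$, and let $\A=Ke\oplus M$ with the form
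$$\langle e,e\rangle=1,\qquad\langle e,b_i\rangle=0,\qquad\langle b_i,b_j\rangle=g_{ij}$$
and the product \eqref{product}. By Proposition~\ref{identities} there is a homomorphism
$$\pi:G\to\A,\qquad x_i\mapsto a_ie+b_i.$$
It is $K$-linear on $C$. We have $\pi(C)\subseteq M$, $\pi(D)\subseteq Ke$, and
$$\pi(c_{ij})=a_jb_i-a_ib_j,\qquad\pi(c_{i,jk})=h_{jk}b_i.$$

Elements of $K$ and $\A$ can be evaluated at vectors $v_1,v_2,\ldots\in B_d$ by
$$a_i\mapsto t(v_i),\qquad g_{ij}\mapsto g(v_i,v_j),\qquad b_i\mapsto\bar v_i.$$
This takes $\pi(f)$ to $f(v_1,v_2,\ldots)$. For finite $d$, let $\m_d$ be the ideal of $K$ generated by the $d\times d$ minors of $(g_{ij})$. Let $M_d$ be the submodule of $M$ generated by the determinants $\gamma(i_1,\ldots,i_d;j_1,\ldots,j_{d-1})$ with rows $(b_{i_r},g_{i_rj_1},\ldots,g_{i_rj_{d-1}})$, $1\le r\le d$. Put $\m_\infty=0$ and $M_\infty=0$.

The next lemma is a form of the second fundamental theorem for the orthogonal group. We use the theorem of Kutz \cite{Kutz} that, over any field, the minors of a fixed size of a generic symmetric matrix generate a prime ideal.

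\begin{lemma}\label{kernel}
The elements of $\A$ that vanish on $B_d$ form the space $\m_de\oplus M_d$. It contains $\m_d\A$.
\end{lemma}

\begin{proof}
The case $d=\infty$ follows from the finite case by comparing degrees. Let $d$ be finite. Clearly $\m_de\oplus M_d$ vanishes on $B_d$, and we may treat $Ke$ and $M$ separately. Since $\F$ is infinite, we may assume that it is algebraically closed.

Consider the symmetric matrices of a fixed large size and of rank at most $d-1$. By Gaussian elimination, those whose first $d-1$ leading principal minors are nonzero are Gram matrices of vectors in $e^\perp\subset B_d$. They form a nonempty open subset. By Kutz's theorem, every element of $K$ vanishing on $B_d$ lies in $\m_d$.

Let $u=\sum p_ib_i$ vanish on $B_d$, and let $l$ be an index not occurring in $u$. Then $\sum p_ig_{il}\in\m_d$. This polynomial has degree one in the index $l$. It is therefore a combination, with coefficients free of $l$, of minors involving $l$ once, as a column index, and of minors free of $l$ multiplied by $g_{il}$ or $a_l$. Replacing $g_{il}$ by $b_i$ and $a_l$ by $0$, we get $u\in M_d+\m_dM$.

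Finally, $\gamma(i_1,\ldots,i_d,i;j_1,\ldots,j_d)$ lies in $M_d$ by expansion along the last column. By expansion along the last row, it is congruent to $\pm\det(g_{i_rj_s})b_i$ modulo $M_d$. Hence $\m_dM\subseteq M_d$.
\end{proof}

We now prove in three steps that $\pi$ is injective. Put $D_1=\sum_ix_iL$.

\begin{lemma}\label{inj1}
The map $\pi$ is injective on $C+D_1$, and $\pi(C)=\h M\oplus Z$, where
$$Z=\Bigl\{\sum p_ib_i: p_i\in K_0,\ \sum p_ia_i=0\Bigr\}.$$
\end{lemma}

\begin{proof}
For a monomial $\mu$ in the $a_i,h_{ij}$, the element $\mu c_{i,jk}$ depends only on $i$ and $\mu h_{jk}$, by \eqref{relations}. Its image is $\mu h_{jk}b_i$. Thus $\pi$ maps $N$ isomorphically onto $\h M$.

Let $V$ be the $\F$-span of the $b_i$. The Koszul complex
$$K_0\otimes\Lambda^3V\to K_0\otimes\Lambda^2V\to K_0\otimes V\to K_0,$$
defined by $b_i\mapsto a_i$, is exact at its two middle terms. The surjection $K_0\otimes\Lambda^2V\to L$, $b_i\wedge b_j\mapsto c_{ij}$, kills the boundaries by the Jacobi identity. Its composite with $\pi$ is the Koszul differential up to sign. So $\pi$ maps $L$ isomorphically onto $Z$. Since $Z\cap\h M=0$, the map $\pi$ is injective on $C$.

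It remains to treat $D_1$, because $M\cap Ke=0$. Let $f=\sum_lx_lu_l$ with $u_l\in L$ and $\pi(u_l)=\sum_ip_{li}b_i$. If $\pi(f)=\sum p_{li}g_{li}e$ is zero, then $p_{ll}=0$ and $p_{li}=-p_{il}$. Also $\sum_ip_{li}a_i=0$ for every $l$. Hence $\sum_{l<i}p_{li}\,b_l\wedge b_i$ is a cycle, and therefore a boundary. Under this correspondence, the boundary of $b_i\wedge b_j\wedge b_k$ comes from the tensor
$$x_i\otimes c_{jk}+x_j\otimes c_{ki}+x_k\otimes c_{ij}.$$
As $\pi$ is injective on $L$, the tensor $\sum x_l\otimes u_l$ is a $K_0$-linear combination of such tensors. So $f$ is a sum of elements $E_1^\kappa(x_i,x_j,x_k)$, and $f=0$ by Lemma~\ref{multiples}.
\end{proof}

\begin{lemma}\label{inj2}
The map $\pi$ is injective on $C+D$.
\end{lemma}

\begin{proof}
We first check that \eqref{A6} holds in $G$ when $\chr\F\ne2$. Let $x,y,z,w$ be distinct generators, and let $\equiv$ denote congruence modulo $C+D_1$. The class of $((xy)z)w$ is symmetric in its four variables. Indeed, by \eqref{rsym} and \eqref{tail}, the adjacent transpositions change it by
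\begin{gather*}
([x,y]z)w\equiv2z[[x,y],w]+w[[x,y],z]\equiv0,\\
(x[y,z])w=2x[[y,z],w]\equiv0,\qquad (xy)[z,w]=x[[z,w],y]\equiv0.
\end{gather*}
By \eqref{rsym},
$$x[y,zw]=(xy)(zw)-(x(zw))y\equiv(xy)(zw)-((zw)x)y-y[x,zw].$$
Since $x[y,zw]\equiv xH(y;z,w)=yH(x;z,w)\equiv y[x,zw]$, we get
$$2xH(y;z,w)\equiv(xy)(zw)-((zw)x)y.$$
The class of the right side does not change when the pairs $(x,y)$ and $(z,w)$ are interchanged. Hence $E_3^1(x,y,z,w)\in C+D_1$. This element lies in $\ker\pi$, so it is zero by Lemma~\ref{inj1}. Thus $E_3^\kappa=0$ in every characteristic, by Lemma~\ref{multiples}.

Write $\deg_h$ for the degree in the variables $h_{ij}$. For $r\ge2$, let $D_r$ be spanned by $D_{r-1}$ and the elements
\begin{equation}\label{layer}
x_i(\mu c_{j,kl}),\qquad \mu\text{ a monomial with }\deg_h\mu=r-2.
\end{equation}
Then $D=\bigcup D_r$. The element \eqref{layer} is symmetric in $k,l$. It is symmetric in $i,j$ because $E_2^\mu=0$. By \eqref{relations}, $h_{kl}$ can be exchanged with any factor $h_{pq}$ of $\mu$. By $E_3^\mu=0$ and \eqref{relations},
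$$x_i(\mu c_{j,kl})-x_k(\mu c_{l,ij})=x_i(\mu a_lc_{jk})+x_k(\mu a_jc_{il})\in D_{r-1}.$$
Hence, modulo $D_{r-1}$, the element \eqref{layer} depends only on the monomial $\mu h_{ij}h_{kl}$.

The image of \eqref{layer} is $\mu g_{ij}h_{kl}e$, and its part with $\deg_h=r$ is $\mu h_{ij}h_{kl}e$. Elements of $\pi(D_{r-1})$ have $\deg_h<r$. Therefore $D_r\cap\ker\pi\subseteq D_{r-1}$, and Lemma~\ref{inj1} completes the proof.
\end{proof}

\begin{theorem}\label{basis}
Let $\F$ be any infinite field. Identities \eqref{rsym} and \eqref{A1}--\eqref{A4}, together with \eqref{A5} and \eqref{A6} if $\chr\F=2$, form a basis of identities of $B_\infty$. For $2\le d<\infty$, these identities and $\Gamma_d=0$ form a basis of identities of $B_d$.
\end{theorem}

\begin{proof}
By \eqref{f1} and induction, $\langle u,v\rangle\in\h$ for all $u,v\in\pi(G)$. So $f\mapsto t(\pi(f))+\h$ is a homomorphism $G\to K/\h=K_0$ with $x_i\mapsto a_i$. It factors through $G/(C+D)$. By Lemma~\ref{ideal} this quotient is spanned by commutative monomials, and their images are linearly independent. Thus $\ker\pi\subseteq C+D$, and $\pi$ is injective by Lemma~\ref{inj2}. Lemma~\ref{kernel} now gives the assertion for $B_\infty$.

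Let $I$ be the $T$-ideal of $G$ generated by $\Gamma_d$. By \eqref{det}, $\pi(I\cap C)$ contains the generators of $M_d$. Since $I\cap C$ is a $K$-module, $M_d\subseteq\pi(I)$. Left multiplication by $\pi(x_j)$ takes $\kappa\gamma(i_1,\ldots,i_d;j_1,\ldots,j_{d-1})$ to $\kappa e$ times the minor with rows $i_1,\ldots,i_d$ and columns $j_1,\ldots,j_{d-1},j$. Hence $\m_de\oplus M_d\subseteq\pi(I)$. By Lemma~\ref{kernel} and Proposition~\ref{identities}, $I$ is the ideal of identities of $B_d$ in $G$.
\end{proof}

From now on we identify $G$ with its image $F\subset\A$. The proof shows that
\begin{equation}\label{conductor}
\m_d\A\subseteq\m_de\oplus M_d\subseteq F\qquad(d\ge2).
\end{equation}
The free algebra $F_d$ of $\V_d$ is the image of $F$ in $\A_d=\A/(\m_de\oplus M_d)$. We have $D=\q e$, where $\q$ is the ideal of $K$ generated by all
$$g_{ij}h_{kl}\qquad\text{and}\qquad a_jg_{il}-a_ig_{jl}.$$
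Note that $\q\subseteq\h\cap\m_1$.

\section{$S_n$-module structures and codimensions}

In this section $\chr\F=0$. The group $\GL=\bigcup_r\GL_r(\F)$ acts on $K$ and $\A$ by linear substitutions of the $x_i$. Let $W_\lambda$ be its irreducible polynomial module of highest weight $\lambda$. The multilinear component of $W_\lambda$ is the Specht module $S^\lambda$, and a multilinear identity generating $S^\lambda$ is equivalent to a highest weight vector of weight $\lambda$ \cite[Chapter 12]{DrenskyBook}. We use the classical decomposition
\begin{equation}\label{sym2}
\F[g_{ij}]=\bigoplus_\mu W_{2\mu},
\end{equation}
in which the ideal of $d\times d$ minors is the sum of the terms with at least $d$ rows \cite{GW}.

\begin{lemma}\label{codim2}
For $n,d\ge2$, the multilinear component of degree $n$ of $\A_d/F_d$ is isomorphic to $2S^{(n)}$.
\end{lemma}

\begin{proof}
By \eqref{conductor} we may take $d=\infty$. We have $\A/(C+D)\cong M/C\oplus K/\q$. By Lemma~\ref{inj1}, $M/C$ is isomorphic to the ideal $(a_1,a_2,\ldots)$ of $K_0$, which contributes $S^{(n)}$.

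Modulo $\q$ we have $g_{ij}g_{kl}\equiv-g_{ij}a_ka_l$ and $a_jg_{il}\equiv a_ig_{jl}$. So the multilinear component of $K/\q$ is spanned by the two $S_n$-invariant classes of $a_1\cdots a_n$ and $g_{12}a_3\cdots a_n$. They are independent, as one sees by reducing modulo $\m_1$ and modulo $\h$. Thus $\A/(C+D)$ contributes $3S^{(n)}$. Its subspace $F/(C+D)$ contributes $S^{(n)}$, by the proof of Theorem~\ref{basis}.
\end{proof}

For a partition $\nu$ with at most $d$ rows, put
$$k_d(\nu)=\prod_{1\le i<d}\bigl(\lfloor\nu_i/2\rfloor-\lceil\nu_{i+1}/2\rceil+1\bigr).$$
Put $k_d(\nu)=0$ if $\nu$ has more than $d$ rows.

\begin{theorem}\label{cocharacter}
Let $n\ge2$ and $2\le d\le\infty$. The multiplicity of $S^\lambda$ in $P_n(\V_d)$ is
$$\sum_\nu k_d(\nu)-2\delta_{\lambda,(n)},$$
where $\nu$ runs over the partitions obtained by adding one box to $\lambda$. The number $c_n(\V_\infty)+2$ is the number of solutions of $\sigma^2=1$ in $S_{n+1}$. For finite $d$, the PI-exponent of $\V_d$ is $d$.
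\end{theorem}

\begin{proof}
The map $u\mapsto\langle u,x_{n+1}\rangle$ sends $pe+\sum p_ib_i$ to $pa_{n+1}+\sum p_ig_{i,n+1}$. It is an $S_n$-isomorphism from the multilinear component of degree $n$ of $\A$ onto that of degree $n+1$ of $K$. An element vanishes on $B_d$ if and only if its image does. By Lemmas~\ref{kernel} and~\ref{codim2}, $P_n(\V_d)\oplus2S^{(n)}$ is therefore the restriction to $S_n$ of the multilinear component $U$ of degree $n+1$ of $K/\m_d$.

By \eqref{sym2} and Pieri's rule, the multiplicity of $S^\nu$ in $U$ is the number of partitions $\mu$ with fewer than $d$ rows such that $\nu_{i+1}\le2\mu_i\le\nu_i$ for all $i$. This number is $k_d(\nu)$, and the branching rule gives the first assertion.

For $d=\infty$, the monomials of $U$ correspond to the permutations of order at most two. For finite $d$, the dimension of $U$ does not depend on $\F$, and over $\mathbb R$ it is the space of $O(d-1)$-invariant $(n+1)$-linear forms on $B_d$, by the first fundamental theorem \cite{GW}. Hence
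$$c_n(\V_d)+2=\int_{O(d-1)}(1+\operatorname{tr}\sigma)^{n+1}\,d\sigma$$
for the Haar probability measure. The continuous function $1+\operatorname{tr}\sigma$ takes its values in $[2-d,d]$ and equals $d$ at the identity. So the $n$th root of the integral tends to $d$.
\end{proof}

For $d=2$ this recovers the decomposition of \cite{IU}. For $n=2,3,4,5$, the codimensions are $2,8,24,69$ if $d=3$ and $2,8,24,74$ if $d=\infty$.

\section{Proper subvarieties and products of commutators}\label{products}

We begin with $d=2$. Let $R=\F[a_i,\xi_i:i\ge1]$ be a polynomial ring. By Lemma~\ref{kernel}, the substitution $e\mapsto1$, $b_i\mapsto\xi_i$, $g_{ij}\mapsto\xi_i\xi_j$ identifies $\A_2$ with $R$ as a vector space. Then $t(u)$ and $\bar u$ are the parts of $u$ of even and odd degree in the $\xi_i$. We write $*$ for the right-symmetric product on $R$, and use juxtaposition for the ordinary product. Thus
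\begin{equation}\label{star}
u*v=2t(u)t(v)+\bar u\bar v+\bar u\,t(v),\qquad [u,v]=\bar u\,t(v)-t(u)\bar v.
\end{equation}
If $c$ is odd, then $c*v=cv$. So a right-normed product of commutators is their ordinary product. In particular, the right-normed power $[x_1,x_2]^s$ is $\Delta^s$, where
$$\Delta=a_2\xi_1-a_1\xi_2.$$

An endomorphism $x_k\mapsto w_k$ of $F_2$ is the restriction of the ring endomorphism
\begin{equation}\label{subst}
a_k\mapsto t(w_k),\qquad\xi_k\mapsto\bar w_k
\end{equation}
of $R$. If an ordinary ideal of $R$ is spanned by even and odd elements, then it is also an ideal for $*$.

For the rest of this section, except in Remark~\ref{charp}, we assume $\chr\F=0$. If $u$ is odd, then $[u,x_i]=a_iu$ and $x_i*u=\xi_iu$. If $u$ is even, then $u*x_i=2a_iu$ and $[x_i,u]=\xi_iu$. Hence, for an ideal $I$ of $F_2$,
\begin{equation}\label{pure}
u\in I\text{ even or odd}\quad\Longrightarrow\quad Ru\subseteq I.
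\end{equation}
In particular $R\Delta\subseteq F_2$. By the Cauchy decomposition \cite{GW}, the highest weight vectors of $R$ are the nonzero polynomials $\Delta^jf(a_1,\xi_1)$, where $f$ is a binary form. If $\deg f=m$, the weight is $(j+m,j)$.

\begin{prp}\label{descent}
If a $T$-ideal $I$ of $F_2$ contains a highest weight vector of weight $\lambda$, then $\Delta^{\lambda_1}\in I$.
\end{prp}

\begin{proof}
Let $0\ne u=\Delta^jf\in I$ with $m=\deg f\ge1$. It is enough to find a nonzero element $\Delta^{j+1}f'\in I$ with $f'$ a form of degree $m-1$, since this step preserves $\lambda_1=j+m$.

For $w\in F_2$, take the part linear in $\tau$ of the substitution $x_k\mapsto x_k+\tau w$. By \eqref{subst}, $I$ is stable under $t(w)\,\partial/\partial a_k+\bar w\,\partial/\partial\xi_k$. In particular, it is stable under
$$\nabla=a_2\frac{\partial}{\partial a_1}+\xi_2\frac{\partial}{\partial\xi_1},\qquad
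\Delta\frac{\partial}{\partial\xi_1},\qquad\Delta\frac{\partial}{\partial\xi_2}.$$
We have $\nabla\Delta=0$. For a form $p(a_1,\xi_1)$ of degree $m$ with partial derivatives $p_a,p_\xi$, Euler's formula gives
$$ma_2p-a_1\nabla p=\Delta p_\xi,\qquad m\xi_2p-\xi_1\nabla p=-\Delta p_a.$$
Write $t(u)=\Delta^jp$ and $\bar u=\Delta^jq$. By \eqref{star}, $I$ contains
\begin{align*}
m[u,x_2]-[\nabla u,x_1]&=\Delta^{j+1}(q_\xi+p_a),\\
m\,u*x_2-(\nabla u)*x_1&=\Delta^{j+1}(2p_\xi-q_a)+\Delta^{j+1}q_\xi.
\end{align*}
In the second line, the first summand is even and the second is odd. We are done unless
$$q_\xi=0,\qquad p_a=0,\qquad 2p_\xi=q_a.$$
In that case $p=\beta\xi_1^m$ and $q=\alpha a_1^m$ with $2\beta\xi_1^{m-1}=\alpha a_1^{m-1}$. As $u\ne0$, this forces $m=1$ and, up to a scalar, $u=\Delta^j(2a_1+\xi_1)$. Then $\nabla u=\Delta^j(2a_2+\xi_2)$, and $I$ contains
$$\Delta\frac{\partial u}{\partial\xi_1}+\Delta\frac{\partial(\nabla u)}{\partial\xi_2}=(j+2)\Delta^{j+1}.$$
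This is the required element.
\end{proof}

\begin{prp}\label{examples}
Let $\lambda=(\lambda_1,\lambda_2)$ be a partition with $\lambda_1\ge2$ and $\lambda_2\ge0$. There is a highest weight vector of weight $\lambda$ in $F_2$ that generates a $T$-ideal not containing $\Delta^{\lambda_1-1}$.
\end{prp}

\begin{proof}
Put $s=\lambda_1$ and $R'=R\otimes\F(\sqrt{-1})$. Let $\varepsilon$ run over $0,\pm\sqrt{-1}$, and let $\p_\varepsilon$ be the ideal of $R'$ generated by all $\xi_k-\varepsilon a_k$. Since
$$(e_1+\varepsilon e_2)^2=(2+\varepsilon^2)e_1+\varepsilon e_2,$$
each line spanned by $e_1+\varepsilon e_2$ is a subalgebra. Hence $\bar w-\varepsilon t(w)\in\p_\varepsilon$ for all $w\in F_2$, and $\p_\varepsilon$ is stable under \eqref{subst}. The ideal
$$\mathfrak r=\sum_\varepsilon\p_\varepsilon^{\,s}$$
is moreover stable under changing the signs of all $\xi_k$, so it is spanned by even and odd elements. Thus $F_2\cap\mathfrak r$ is a $T$-ideal.

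We have $\Delta=a_2(\xi_1-\varepsilon a_1)-a_1(\xi_2-\varepsilon a_2)$, so $\Delta^{s-1}\notin\p_\varepsilon^{\,s}$. Up to a scalar, $\Delta^{s-1}$ is the only highest weight vector of its weight. Therefore $W_{(s-1,s-1)}$ occurs in none of the three modules $\p_\varepsilon^{\,s}$, and hence not in their sum. So $\Delta^{s-1}\notin\mathfrak r$.

It remains to find a highest weight vector of weight $\lambda$ in $F_2\cap\mathfrak r$. If $\lambda_2>0$, take $\Delta^{\lambda_2}\xi_1^{\lambda_1-\lambda_2}\in R\Delta\cap\p_0^{\,s}$. Let $\lambda_2=0$. The three forms $(\xi_1-\varepsilon a_1)^s$ are linearly independent, since $s\ge2$, and their span has a basis with rational coefficients. By Lemma~\ref{codim2}, the binary forms of degree $s$ that lie in $F_2$ form a subspace of codimension two. These two spaces have a nonzero common element.
\end{proof}

The \emph{commutator ideal} of an algebra is the ideal generated by its commutators.

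\begin{theorem}\label{sharp}
Let $\chr\F=0$, and let $\W\subseteq\V$ satisfy an identity of degree $n$ that fails in $B$. Put $s=n$. If the identity is multilinear and generates a submodule $S^\lambda$ of $P_n(\V)$, put $s=\lambda_1$ instead.
\begin{enumerate}
\item In every algebra of $\W$, a product with at least $s$ factors from the commutator ideal is zero, for every arrangement of parentheses.
\item For all $r$ we have $c_r(\W)\le3\sum_{j=0}^{s-1}(s-j)\binom rj$.
\item For every $n\ge2$, and for every shape $\lambda=(\lambda_1,\lambda_2)$ with $\lambda_1\ge2$, there is such a subvariety that does not satisfy even $[x,y]^{s-1}=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $I$ be the $T$-ideal of $\W$ in $F_2$. In both cases it contains a highest weight vector whose weight has first row at most $s$. By Proposition~\ref{descent} and \eqref{pure}, $\Delta^s\in I$.

The span of the ordinary products of $s$ elements $[x_i,x_j]$ is a $\GL$-module. Its only elements in the indices $1,2$ are the scalar multiples of $\Delta^s$. So it is irreducible, and it lies in $I$. (This step is also proved in \cite[Section 5]{IU}.) By substitution, $I$ contains every ordinary product of $s$ commutators of $F_2$. Let $\mathfrak j$ be the ordinary ideal of $R$ generated by $[F_2,F_2]$. Then $\mathfrak j^s\subseteq I$ by \eqref{pure}. The powers of $\mathfrak j$ are spanned by even and odd elements, so $\mathfrak j^k*\mathfrak j^l\subseteq\mathfrak j^{k+l}$ for all $k,l\ge0$. The commutator ideal of $F_2$ lies in $\mathfrak j$, and (1) follows.

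Put $\omega=[x_1,x_1*x_1]=\xi_1(a_1^2+\xi_1^2)$. The ideal $\mathfrak j^s$ contains $\Delta^jf$ if $j\ge s$, and also if $j<s$ and $\omega^{s-j}$ divides $f$. So the multiplicity of $S^{(r-j,j)}$ in $P_r(\W)$ is zero for $j\ge s$ and at most $3(s-j)$ for $j<s$. Since $\dim S^{(r-j,j)}\le\binom rj$, we get (2).

Assertion (3) is Proposition~\ref{examples}. For the bound $s=n$, take $\lambda=(n)$.
\end{proof}

For $n=3$, the form $\omega$ lies in the span of the forms $(\xi_1-\varepsilon a_1)^3$. So an extremal identity of degree three is $(xx)x=x(xx)$.

\begin{remark}\label{charp}
Theorem~\ref{sharp} fails in every characteristic $p>0$. The ideal of $R$ generated by all $a_i^p$ and $\xi_i^p$ is stable under \eqref{subst} and is spanned by even and odd elements. It contains $\Delta^p$ but no nonzero multilinear polynomial. Thus $[x,y]^p=0$ defines a proper subvariety with the same multilinear identities as $\V$.
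\end{remark}

We return to $F\subset\A$ and arbitrary $d$. An endomorphism $x_i\mapsto w_i$ of $F$ acts on an element $pe\in F$ by applying to $p$ the substitution
\begin{equation}\label{substK}
a_i\mapsto t(w_i),\qquad g_{ij}\mapsto g(w_i,w_j).
\end{equation}
For a $T$-ideal $I$ of $F$, put
$$I'=\{p\in K:pe\in I\},\qquad I''=\{\bar u:u\in I\}.$$
Both spaces are $\GL$-stable, and $I'$ is stable under \eqref{substK}.

\begin{lemma}\label{components}
The following hold whenever $\chr\F\ne2$.
\begin{enumerate}
\item $I'$ and $I''$ are $K$-modules, and $I'\A\subseteq I$.
\item If $I\subseteq J$ are $T$-ideals with $I'=J'$ and $I''=J''$, then $I=J$.
\item If $I$ does not vanish on $B_k$, $2\le k\le\infty$, then neither does $I'$.
\end{enumerate}
\end{lemma}

\begin{proof}
The elements $t(x_i)$ and $t(x_ix_j)$ generate $K$. So (1) follows from $(pe)v=2t(v)pe$, $\overline{uv}=t(v)\bar u$ and $[x_i,pe]=pb_i$. Assertion (2) follows from the exact sequence $0\to I'e\to I\to I''\to0$.

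For (3), let $u\in I$ take a nonzero value on $B_k$, and let $y,z$ be new generators. Then $[u,y]$ takes a nonzero value for $y=e_1$ or $y=e_2$, by \eqref{f2}. By \eqref{f3}, the element $z[u,y]$ lies in $I'e$ and does not vanish on $B_k$.
\end{proof}

\begin{theorem}\label{general}
Let $\chr\F=0$ and $1\le k<d<\infty$. Let $\W$ be a subvariety of $\V_d$ that does not contain $B_{k+1}$. Then, for some $s$, every product with at least $s$ factors from $\Id(B_k)$ is an identity of $\W$. Moreover, $c_n(\W)/k^n$ is bounded by a polynomial in $n$.
\end{theorem}

\begin{proof}
We may assume that $\F$ is algebraically closed. Let $I$ be the $T$-ideal of $\W$ in $F$, so that $\m_d\subseteq I'$. Put $\mathfrak a=\q$ if $k=1$ and $\mathfrak a=\m_k$ if $k\ge2$. The matrix $(g_{ij})$ has rank one modulo $\h$, so $\mathfrak a\subseteq\h\cap\m_k$ in both cases. We first show that $I'$ contains a power of $\mathfrak a$.

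Let $K^{(d)}=\F[a_i,g_{ij}:i,j\le d]$, and consider a common zero of $I'\cap K^{(d)}$. There $\det(g_{ij})=0$, so the point comes from vectors $v_1,\ldots,v_d\in B_d$. Suppose that $\mathfrak a\cap K^{(d)}$ does not vanish at this point. Then some $\langle v_i,v_j\rangle$ is nonzero, and the Gram matrix of the $\bar v_i$ has rank at least $k$. The subalgebra generated by the $v_i$ contains $v_iv_j-t(v_j)v_i=\langle v_i,v_j\rangle e$. Hence it contains $e$, all the $\bar v_i$, and so a copy of $B_{k+1}$. Since $I'$ is stable under \eqref{substK}, it vanishes on this subalgebra. This contradicts Lemma~\ref{components}(3).

By the Nullstellensatz, $\mathfrak a^r\cap K^{(d)}=(\mathfrak a\cap K^{(d)})^r\subseteq I'$ for some $r$. All constituents of $K/\m_d$ have at most $d$ rows, so their highest weight vectors involve only the indices $1,\ldots,d$. Therefore $\mathfrak a^r\subseteq I'$ and $\mathfrak a^r\A\subseteq I$.

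Let $\mathcal N=\{u\in\A:\langle u,\A\rangle\subseteq\mathfrak a\}$. The identities of $B_k$ in $F$ form the space $C+D$ if $k=1$ and $\m_ke\oplus M_k$ if $k\ge2$. In both cases they lie in $\mathcal N$. By \eqref{product}, $\mathcal N$ is an ideal of the $K$-algebra $\A$, and $\mathcal N\mathcal N\subseteq\mathfrak a\A\subseteq\mathcal N$. So the filtration
$$\A\supseteq\mathcal N\supseteq\mathfrak a\A\supseteq\mathfrak a\mathcal N\supseteq\mathfrak a^2\A\supseteq\cdots$$
is multiplicative, and we may take $s=2r$.

For $j<r$, the $K/\mathfrak a$-module $\mathfrak a^j\A/\mathfrak a^{j+1}\A$ is generated by multihomogeneous elements of bounded degree. Those in the indices $1,\ldots,n$ span a space of dimension polynomial in $n$. A multilinear component of $K/\mathfrak a$ of degree at most $n$ has dimension at most $2k^n$. Indeed, for $k\ge2$ it consists of multilinear forms on $B_k$, and for $k=1$ it was computed in Lemma~\ref{codim2}. This gives the bound on $c_n(\W)$.
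\end{proof}

Together with Theorem~\ref{cocharacter}, this gives the following.

\begin{corollary}\label{exponent}
Let $\chr\F=0$, $2\le d<\infty$ and $\W\subseteq\V_d$. If $B\notin\W$, then the commutator ideal is nilpotent in $\W$ and $c_n(\W)$ is polynomially bounded. Otherwise the PI-exponent of $\W$ exists and equals the largest $k$ with $B_k\in\W$.
\end{corollary}

\section{The Specht property}

By Theorem~\ref{basis}, the Specht property of $\V_d$ is equivalent to the ascending chain condition for $T$-ideals of $F_d$. We use three known results.
\begin{enumerate}
\item[(a)] In characteristic zero, the ideal of \eqref{sym2} generated by $W_{2\mu}$ is the sum of the $W_{2\nu}$ with $\nu\supseteq\mu$ (Abeasis \cite{Abeasis}).
\item[(b)] Let $A$ be a commutative associative algebra of characteristic zero with a polynomial $\GL$-action, generated by finitely many orbits. Suppose that there are $r,s$ such that $\lambda_r\le s$ for all constituents $W_\lambda$ of $A$. Then every equivariant polynomial $A$-module generated by finitely many orbits satisfies the ascending chain condition for $\GL$-stable submodules (Nagpal, Sam and Snowden \cite[Section 2.3]{NSS}). Their proof evaluates the module on a finite-dimensional superspace and applies Hilbert's basis theorem. It is written over $\mathbb C$ and holds over any field of characteristic zero.
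\item[(c)] Over any field, $R=\F[a_i,\xi_i:i\ge1]$ satisfies the ascending chain condition for ideals stable under permutations of the indices (Cohen \cite{Cohen}; see also \cite{HS}).
\end{enumerate}

\begin{theorem}\label{specht0}
If $\chr\F=0$, then $\V_\infty$ has the Specht property. Hence so does every $\V_d$.
\end{theorem}

\begin{proof}
Let $0\ne I_1\subseteq I_2\subseteq\cdots$ be $T$-ideals of $F$. By Lemma~\ref{components}(3), $I_1'$ contains a nonzero polynomial $p(a_i;g_{ij})$ in the indices $1,\ldots,m$, for some $m$. We may take $p$ homogeneous of some degree $n$, where $\deg a_i=1$ and $\deg g_{ij}=2$. Put $\delta=g_{11}g_{22}-g_{12}^2$. By \eqref{conductor}, the elements
$$w_i=\delta\,(g_{m+i,m+i}\,e+b_i)$$
lie in $F$. The substitution \eqref{substK} takes $p$ to $\delta^np(g_{m+i,m+i};g_{ij})\ne0$. Therefore $\mathfrak b=I_1'\cap\F[g_{ij}]$ is a nonzero $\GL$-stable ideal of $\F[g_{ij}]$.

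Choose $W_{2\mu}\subseteq\mathfrak b$, where $\mu$ has $r$ rows. By (a) and Pieri's rule, every constituent $W_\lambda$ of
$$K/\mathfrak bK=K_0\otimes\bigl(\F[g_{ij}]/\mathfrak b\bigr)$$
has $\lambda_{r+1}<2\mu_1$. So (b) applies to the module $\A/\mathfrak b\A$, which is generated by the orbits of $e$ and $b_1$. By Lemma~\ref{components}(1), the spaces $I_j'e\oplus I_j''$ are $\GL$-stable $K$-submodules of $\A$ containing $\mathfrak b\A$. Their chain stabilizes, and so does the chain of the $I_j$, by Lemma~\ref{components}(2).
\end{proof}

The counterexample in the last theorem, with two repeated variables and a growing multilinear part, is in the spirit of Vaughan-Lee's example for Lie algebras of characteristic two \cite{VL}.

\begin{theorem}\label{spechtp}
Over an infinite field $\F$, the variety $\V=\var(B)$ has the Specht property if and only if $\chr\F\ne2$.
\end{theorem}

\begin{proof}
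Let $\chr\F\ne2$, and consider an ascending chain of $T$-ideals $I$ of $F$ containing $\m_2e\oplus M_2$. The images of $I'e$ and $I''$ in $R$ are modules over the even part of $R$, and they consist of even and of odd elements respectively. Each is therefore recovered from the ordinary ideal it generates, by taking the even or the odd part. By (c) the two chains of ordinary ideals stabilize. Lemma~\ref{components}(2) shows that the given chain stabilizes.

Let $\chr\F=2$. Then \eqref{star} becomes $u*v=\bar uv$. For $n\ge2$ put
$$w_n=[x_1,x_2]*[\cdots[[x_1,x_2],x_3],\ldots,x_n]=\Delta^2a_3\cdots a_n,$$
and let $\p$ be the ideal of $R$ generated by the $\xi_i$. A value of $w_k$ on $F_2$ has the form
\begin{equation}\label{value}
[u_1,u_2]^2\,t(u_3)\cdots t(u_k).
\end{equation}
It is even and lies in $\p^2$. So its $*$-product with any element, on either side, lies in the $*$-ideal $\p^3$. Hence, modulo $\p^3$, the $T$-ideal generated by $w_2,\ldots,w_n$ is spanned by the elements \eqref{value} with $k\le n$.

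Since $t(u*v)=\bar u\bar v\in\p$, each $t(u_i)$ is congruent modulo $\p$ to a linear form in the $a_j$. All exponents in a square are even. So, modulo $\p^3$, the element \eqref{value} is a combination of monomials with at most $n-2$ odd exponents. But
$$w_{n+1}=(a_2^2\xi_1^2+a_1^2\xi_2^2)\,a_3\cdots a_{n+1}$$
consists of monomials outside $\p^3$ with $n-1$ odd exponents. Thus $w_{n+1}$ does not follow from $w_2,\ldots,w_n$ in $\V$, and the subvariety defined by all the $w_n$ has no finite basis of identities.
\end{proof}

In characteristic two, $u*(v*w)=\bar u\bar vw$ is symmetric in $u$ and $v$, so $B$ is a Novikov algebra. The theorem of \cite{DIU} therefore does not extend to this characteristic.

\begin{corollary}
Over an infinite field of characteristic two, neither the variety of Novikov algebras nor any $\V_d$ with $d\ge2$ has the Specht property.
\end{corollary}

\end{document}
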